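\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bell}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Round}{\mathrm{Round}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{Approximating $\ell_p$-Shortest Path without Sum-of-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Makarychev, Ovsiankin, and Tani that $\ell_p$-Shortest Path has a $(1+\varepsilon)\bell_d(p)^{1/p}$ approximation in series-parallel graphs of order $d$, where $\bell_d(p)$ is a $d$-dimensional Bell number. We replace their degree-$2p$ Sum-of-Squares relaxation with a flow relaxation that has one extra variable for each block and coordinate. The analysis is a single induction, and the running time drops from $m^{O(p)}$ to polynomial in both $m$ and $p$.

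The same lemma gives quasi-polynomial-time algorithms for arbitrary graphs and for the $\ell_p$ versions of Group ATSP and Group Steiner Tree.
\end{abstract}

\section{Introduction}
An instance of $\ell_p$-Shortest Path consists of a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, terminals $s$ and $t$, and a cost vector $c_e\in\mathbb{R}_{\ge0}^\ell$ for each edge. We look for an $s$-$t$ path $P$ minimizing
\[
\cost(P)=\Bigl\|\sum_{e\in P}c_e\Bigr\|_p ,
\]
and write $\opt$ for the minimum.

For $p=\infty$, Li, Xu, and Zhang~\cite{LXZ} obtained a polylogarithmic approximation in quasi-polynomial time by rounding a linear program. Makarychev, Ovsiankin, and Tani~\cite{MOT} handled every integer $p$. Their main result is a $(1+\varepsilon)\bell_d(p)^{1/p}=O(pd^{1-1/p})$ approximation for series-parallel graphs of order $d$, in time $m^{O(p)}/\varepsilon^{O(1)}$. Carlson, Makarychev, and Mosenzon~\cite{CMM} later showed that, for fixed $p\ge2$ and $d\ge1$, it is NP-hard to beat $\bell_d(p)^{1/p}$ by any constant.

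The proof in~\cite{MOT} is the only one we know of. It uses a degree-$2p$ Sum-of-Squares (SoS) relaxation, identities for pseudo-expectations conditioned on blocks, and a majorization inequality for pseudo-expectations. We show that the theorem needs none of these.

\paragraph{Our results for $\ell_p$-Shortest Path}
Let $L$ be the size of the input in bits. Our first theorem is the main result of~\cite{MOT} with a better running time.

\begin{theorem}\label{thm:sp}
For every integer $p\ge1$ and every $\varepsilon\in(0,1)$, a $(1+\varepsilon)\bell_d(p)^{1/p}$ approximation for $\ell_p$-Shortest Path in series-parallel graphs of order at most $d$ can be found in time $\poly(L,p,1/\varepsilon)$. For $d\ge1$, we have $\bell_d(p)^{1/p}\le(pd)^{1-1/p}$.
\end{theorem}

Since $p$ no longer appears in the exponent, arbitrary graphs do not need their own rounding algorithm. A standard reduction suffices.

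\begin{theorem}\label{thm:general}
For all integers $p\ge1$ and $2\le a\le n$, a $3(p\log_a n)^{1-1/p}$ approximation for $\ell_p$-Shortest Path in arbitrary graphs can be found in time $n^{O(a\log_a n)}\poly(L,p)$.
\end{theorem}

\begin{remark}
The corresponding result in~\cite{MOT} is stated as a $cp\log^{1-1/p}n$ approximation in time $m^{ce^{O(1/c)}\log n}$, for $c\in(0,1/2)$. Its proof takes $a=\lceil e^{1/c}\rceil$ and substitutes $d=O(c\log n)$ into $O(pd^{1-1/p})$, so the factor it establishes is $O(p(c\log n)^{1-1/p})$. Theorem~\ref{thm:general} recovers this with the same $a$.

For $p\ge2$, we also get the stated factor $cp\log^{1-1/p}n$ in time $m^{O_c(\log n)}$: take $\log a=\lceil(3/c)^{p/(p-1)}\rceil$, and enumerate all paths if $a>n$. The exponent has the stated form $ce^{O(1/c)}\log n$ when $p\ge\log(1/c)$. For smaller $p$ we do not prove that form. We get $e^{O(c^{-p/(p-1)})}\log n$, as does the argument in~\cite{MOT}. The literal statement needs some correction in any case. For $p=1$ its factor is below $1$, and for $p=2$ and $c=1/(2\sqrt{\log n})$ it would solve an NP-hard problem in time $2^{n^{o(1)}}$.
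\end{remark}

\paragraph{Our results for the group problems}
In the group problems, the terminals are replaced with sets $R_1,\dots,R_k\subseteq V$, where $2\le k\le\poly(n)$. The solution must meet every set. It is a closed walk in a directed graph for $\ell_p$-Group ATSP (edges are paid for with multiplicity), and a tree in an undirected graph for $\ell_p$-Group Steiner Tree.

\begin{theorem}\label{thm:group}
For all integers $p\ge1$ and $2\le a\le n$, an $O((p+\log k)\log_a n)$ approximation for $\ell_p$-Group ATSP and for $\ell_p$-Group Steiner Tree can be found in time $n^{O(a\log_a n)}\poly(L,p)$.
\end{theorem}
For constant $a$, this improves on the factor $O(p\log^{2-1/p}n\log k)$ of~\cite{MOT}.

\subsection{Related Works}
\paragraph{Rounding over a decomposition tree}
We round exactly as in~\cite{LXZ,MOT}; top-down rounding of this kind goes back to Garg, Konjevod, and Ravi~\cite{GKR}. The linear program of~\cite{LXZ} bounds the conditional mean cost of every block, and ours can be viewed as its analogue for finite $p$. Bamas, Li, and Rohwedder~\cite{BLR} extend the $\ell_\infty$ approach to general dynamic programs.

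From~\cite{MOT} we keep the induction over blocks, the expansion of moments that leads to Bell numbers, and the second-moment argument for covering groups. Our contribution is the relaxation and the invariant in Lemma~\ref{lem:main}. The reduction for arbitrary graphs is Savitch's recursion~\cite{Sav}, which is used in~\cite{LXZ} and pointed out in~\cite{MOT}. Analyzing all repetitions of the rounding together, as we do for Theorem~\ref{thm:group}, follows Guo et al.~\cite{GKLLVX}.

\paragraph{Graphs of order one}
For a single series composition, our moment bound is Rosenthal's inequality~\cite{Ros} for non-negative variables, with the sharp constant found by Ibragimov and Sharakhmetov~\cite{IS}. In this case our relaxation is close to the convex program of Azar and Epstein~\cite{AE} for scheduling. K.~Makarychev and Sviridenko~\cite{MS} obtain the ordinary Bell number as an approximation factor using a configuration-type LP. Our proofs do not rely on these results.

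\subsection{Technical Overview}
The obvious relaxation minimizes $\|\sum_e c_ex_e\|_p^p$ over unit flows $x$. It sees only the mean cost of a random path. On $\ell$ parallel edges whose costs are the standard basis vectors, its value is $\ell^{1-p}$, although every path has cost $1$. The SoS relaxation repairs this by introducing variables for tuples of edges.

Instead, for each coordinate and block $B$, we add one variable $y_B$ that stands for the $p$-th moment of the cost paid inside $B$. We impose two constraints. First, $y_B$ is at least the value that Jensen's inequality gives in terms of the mean $w_B$. Second, it is at least the sum of these variables over the children of $B$.

To analyze a series composition, we also need the moments of order $r<p$. The relaxation has no variables for them, so we interpolate. Writing $y_B=w_B\rho_B^{p-1}$, we bound the $r$-th moment by a Bell number times $w_B\rho_B^{r-1}$. Since $w_B\rho_B^{r-1}$ is geometric in $r$, products of these terms can be compared directly. This is what replaces the majorization inequality.

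\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and proves two counting facts. Sections~\ref{sec:relax} and~\ref{sec:round} give the relaxation and its rounding, and complete the proof of Theorem~\ref{thm:sp}. Sections~\ref{sec:general} and~\ref{sec:group} derive Theorems~\ref{thm:general} and~\ref{thm:group}.

\section{Preliminaries and Notation}\label{sec:prelim}
We write $\log$ for $\log_2$ and $[r]$ for $\{1,\dots,r\}$. Costs are rational, and we scale them to be integers. Our algorithms succeed with probability at least $1/2$, which repetition amplifies.

\subsection{Series-Parallel Graphs}
A single edge is a series-parallel graph of order $0$. Larger ones are built from two or more smaller ones, called the \emph{children}, in one of two ways.
\begin{itemize}
\item A \emph{parallel composition} merges all the sources and merges all the sinks. Its order is the largest order of a child.
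\item A \emph{series composition} merges the sink of each child with the source of the next. Its order is one more than the largest order of a child.
\end{itemize}
The \emph{blocks} of $G$ are the graphs that appear in its construction, including the edges and $G$ itself. There are fewer than $2m$ of them. We write $C\prec B$ if $C$ is a child of $B$. Merging nested compositions of the same type never increases the order. The resulting decomposition is unique and can be found in linear time~\cite{VTL}, so we assume that it is given.

\subsection{Combinatorics}
Let $\Pi_r$ be the set of partitions of $[r]$. A \emph{$d$-chain} on $[r]$ is a sequence $\pi_1,\dots,\pi_d\in\Pi_r$ in which each partition refines the previous one. The Bell number $\bell_d(r)$ counts the $d$-chains on $[r]$; in particular, $\bell_0(r)=1$ and $\bell_d(2)=d+1$. Choosing $\pi_1$ and then a $(d-1)$-chain on each of its parts gives
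\begin{equation}\label{eq:bell}
\bell_d(r)=\sum_{\pi\in\Pi_r}\prod_{S\in\pi}\bell_{d-1}(|S|).
\end{equation}

\begin{claim}\label{cl:bell}
For $d,p\ge1$, we have $\bell_d(p)\le\prod_{j=0}^{p-1}(1+jd)\le(pd)^{p-1}$.
\end{claim}
\begin{proof}
Insert the element $j+1$ into a $d$-chain on $[j]$. Either it is a singleton in every partition, or there is a last $h\in[d]$ such that it shares a part of $\pi_h$ with some $i\in[j]$. In the second case, the pair $(h,i)$ determines the new chain. So there are at most $1+jd$ ways to insert it.
\end{proof}

\begin{claim}\label{cl:expand}
If $Y_1,\dots,Y_q$ are independent non-negative random variables and $r\ge1$, then
\[
\E\Bigl[\Bigl(\sum_jY_j\Bigr)^r\Bigr]\le\sum_{\pi\in\Pi_r}\prod_{S\in\pi}\sum_j\E\bigl[Y_j^{|S|}\bigr].
\]
\end{claim}
\begin{proof}
Expand the left side into terms $\E[Y_{j_1}\cdots Y_{j_r}]$. Group them by the partition $\pi$ of $[r]$ that records which indices are equal. By independence, the terms for $\pi$ add up to $\sum\prod_{S\in\pi}\E[Y_{j_S}^{|S|}]$, where the sum is over distinct indices $(j_S)_{S\in\pi}$. Now drop the requirement that the indices are distinct.
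\end{proof}

\section{Convex Relaxation for \texorpdfstring{$\ell_p$}{l-p}-Shortest Path}\label{sec:relax}
\paragraph{Relaxation}
For each block $B$ and coordinate $i\in[\ell]$, we have variables $x_B\ge0$ and $y_B(i)\ge0$. Let $w_B(i)=\sum_{e\in B}c_e(i)x_e$. We minimize $\sum_iy_G(i)$ subject to the flow constraints
\begin{equation}\label{eq:flow}
x_G=1,\qquad x_B=\sum_{C\prec B}x_C\ \text{ for parallel }B,\qquad x_C=x_B\ \text{ for series $B$ and }C\prec B,
\end{equation}
and, for all $B$ and $i$,
\begin{align}
y_B(i)&\ge x_B\bigl(w_B(i)/x_B\bigr)^p,\label{eq:mean}\\
y_B(i)&\ge\sum_{C\prec B}y_C(i).\label{eq:super}
\end{align}
By~\eqref{eq:flow}, $x_e\le x_B$ for every edge $e\in B$. Thus $x_B=0$ implies $w_B(i)=0$, and in that case we read the right side of~\eqref{eq:mean} as $0$.

Every $s$-$t$ path $P$ gives a feasible solution of value $\cost(P)^p$. Let $x_B=1$ if $P$ uses an edge of $B$, let $x_B=0$ otherwise, and let $y_B(i)=w_B(i)^p$. Then~\eqref{eq:flow} and~\eqref{eq:mean} are immediate, and~\eqref{eq:super} holds because $(\sum_jz_j)^p\ge\sum_jz_j^p$ for $z_j\ge0$.

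\paragraph{Solving the relaxation}
The program is convex. To avoid questions of numerical precision, we solve it as a linear program.

\begin{claim}\label{cl:solve}
A feasible solution of value at most $\opt^p$ can be found in time $\poly(L,p)$.
\end{claim}
\begin{proof}
Let $K=\sum_{e,i}c_e(i)$, so that $0\le w_B(i)\le Kx_B$. Replace~\eqref{eq:mean} with the linear constraints
\[
y_B(i)\ge j^px_B+\bigl((j+1)^p-j^p\bigr)\bigl(w_B(i)-jx_B\bigr),\qquad j=0,\dots,K.
\]
For $x_B>0$, they say that $y_B(i)\ge x_B\,\varphi(w_B(i)/x_B)$, where $\varphi$ is the piecewise linear function that interpolates $z^p$ at the integers. Since $\varphi(z)\ge z^p$, they imply~\eqref{eq:mean}. Since $\varphi(z)=z^p$ for integer $z$, the solutions that come from paths remain feasible. The strongest of these constraints is the one with $j=\lfloor w_B(i)/x_B\rfloor$, so a violated constraint is easy to find. Finally, the ellipsoid method solves a linear program exactly in polynomial time if each constraint has polynomial bit length and violated constraints can be found in polynomial time~\cite[Theorem~6.4.9]{GLS}.
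\end{proof}

\section{Rounding the Relaxation}\label{sec:round}
\subsection{Algorithm}
Fix a feasible solution $(x,y)$. We output $P=\Round(G)$, where all recursive calls below use independent randomness.

\begin{algorithm}[H]
\caption{$\Round(B)$, for a block $B$ with $x_B>0$}
\begin{algorithmic}[1]
\State If $B$ is an edge, return it.
\State If $B$ is parallel, pick a child $C$ with probability $x_C/x_B$ and return $\Round(C)$.
\State If $B$ is series, return the concatenation of the paths $\Round(C)$ over all $C\prec B$.
\end{algorithmic}
\end{algorithm}

By~\eqref{eq:flow}, the algorithm reaches each block $B$ with probability $x_B$, and $P$ is an $s$-$t$ path.

\subsection{Analysis}
Assume that $p\ge2$. Fix a coordinate $i$ and omit it from the notation. Let $X_B$ be the cost of $\Round(B)$ in this coordinate. A block with $w_B=0$ never contributes any cost, so we ignore such blocks, also in sums over children. For every other block, define $\mu_B$ and $\rho_B\ge0$ by
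\[
w_B=x_B\,\mu_B\qquad\text{and}\qquad y_B=w_B\,\rho_B^{p-1}.
\]
Constraint~\eqref{eq:mean} says exactly that
\begin{equation}\label{eq:murho}
\mu_B\le\rho_B.
\end{equation}
If $B$ is not an edge, the weights $w_C/w_B$ of its children add up to $1$, and~\eqref{eq:super} gives $\sum_{C\prec B}(w_C/w_B)\rho_C^{p-1}\le\rho_B^{p-1}$. For $r\in[p]$, Jensen's inequality for the concave function $z^{(r-1)/(p-1)}$ then gives
\begin{equation}\label{eq:jensen}
\sum_{C\prec B}w_C\,\rho_C^{r-1}\le w_B\,\rho_B^{r-1}.
\end{equation}

\begin{lemma}\label{lem:main}
If $B$ has order at most $h$ and $w_B>0$, then for every $r\in[p]$,
\[
\E[X_B^r]\le\bell_h(r)\,\mu_B\,\rho_B^{r-1}.
\]
\end{lemma}
\begin{proof}
We use induction on the decomposition. If $B$ is an edge, then $X_B=\mu_B$ and the bound follows from~\eqref{eq:murho}. Otherwise, the children of $B$ have order at most $h'$, where $h'=h$ if $B$ is parallel and $h'=h-1$ if $B$ is series. By the induction hypothesis and~\eqref{eq:jensen}, for every $r\in[p]$,
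\begin{equation}\label{eq:children}
\sum_{C\prec B}\frac{x_C}{x_B}\,\E[X_C^r]
\le\bell_{h'}(r)\sum_{C\prec B}\frac{w_C}{x_B}\,\rho_C^{r-1}
\le\bell_{h'}(r)\,\mu_B\,\rho_B^{r-1}.
\end{equation}
If $B$ is parallel, the left side equals $\E[X_B^r]$, and we are done.

If $B$ is series, then $x_C=x_B$ for all children, and $X_B$ is the sum of the independent variables $X_C$. By Claim~\ref{cl:expand} and~\eqref{eq:children},
\[
\E[X_B^r]\le\sum_{\pi\in\Pi_r}\prod_{S\in\pi}\sum_{C\prec B}\E\bigl[X_C^{|S|}\bigr]
\le\sum_{\pi\in\Pi_r}\mu_B^{|\pi|}\rho_B^{r-|\pi|}\prod_{S\in\pi}\bell_{h-1}(|S|).
\]
By~\eqref{eq:murho}, $\mu_B^{|\pi|}\rho_B^{r-|\pi|}\le\mu_B\rho_B^{r-1}$. The remaining sum equals $\bell_h(r)$ by~\eqref{eq:bell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
For $p=1$, find an ordinary shortest path with lengths $\|c_e\|_1$. For $p\ge2$, round the solution from Claim~\ref{cl:solve}. Since $x_G=1$, Lemma~\ref{lem:main} with $r=p$ gives $\E[X_G^p]\le\bell_d(p)\,y_G$ in each coordinate. Summing over the coordinates,
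\[
\E[\cost(P)^p]\le\bell_d(p)\,\opt^p.
\]
By Markov's inequality, $\cost(P)>(1+\varepsilon)\bell_d(p)^{1/p}\opt$ with probability at most $1/(1+\varepsilon)$. The best of $\lceil1/\varepsilon\rceil$ independent paths therefore fails with probability at most $1/2$. The bound on $\bell_d(p)$ is Claim~\ref{cl:bell}.
\end{proof}

\section{An Algorithm for Arbitrary Graphs}\label{sec:general}
\paragraph{Reduction to series-parallel graphs}
Add a zero-cost loop at every vertex of $G$, and fix $2\le a\le n$. For $u,v\in V$, we define graphs $H_h(u,v)$ recursively. The graph $H_0(u,v)$ has two terminals, joined by a copy of each edge of $G$ from $u$ to $v$. For $h\ge1$, take every sequence of vertices $u=v_0,v_1,\dots,v_a=v$, and compose in series fresh copies of
\[
H_{h-1}(v_0,v_1),\ \dots,\ H_{h-1}(v_{a-1},v_a),
\]
skipping the sequence if one of these graphs has no edges. Then $H_h(u,v)$ is the parallel composition of the results.

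By induction, $H_h(u,v)$ has order at most $h$, and its source-sink paths correspond to the $u$-$v$ walks in $G$ with exactly $a^h$ edges. Corresponding paths and walks have the same cost. Each level multiplies the maximum number of edges by at most $an^{a-1}\le n^a$, so the construction takes time $n^{O(ah)}\poly(L)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $d=\lceil\log_an\rceil\le2\log_an$. An optimal path has fewer than $n\le a^d$ edges. Padded with loops, it gives a path of cost $\opt$ in $H_d(s,t)$. Theorem~\ref{thm:sp} with $\varepsilon=1/2$, applied to $H_d(s,t)$, finds an $s$-$t$ walk in $G$ of cost at most $\frac32(pd)^{1-1/p}\opt\le3(p\log_an)^{1-1/p}\opt$. Removing its cycles does not increase the cost.
\end{proof}

\section{Algorithms for the Group Problems}\label{sec:group}
\begin{proof}[Proof of Theorem~\ref{thm:group}]
We begin with $\ell_p$-Group ATSP. Besides the loops of Section~\ref{sec:general}, add a zero-cost loop \emph{marked $j$} at every vertex of $R_j$, for each $j\in[k]$. Choose a vertex of each group on an optimal tour. We may assume that the tour joins the chosen vertices by at most $k$ simple paths. Guess one chosen vertex $s$ by trying all possibilities. After we insert one marked loop per group, the tour has at most $kn$ edges. Let $d=\lceil\log_a(kn)\rceil=O(\log_an)$ and $H=H_d(s,s)$. Then $H$ has a path of cost $\opt$ that contains each mark exactly once.

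\medskip\noindent\textbf{Relaxation.}
Let $g_B(j)$ be the sum of $x_e$ over the edges of $B$ marked $j$. To the relaxation for $H$, add the linear constraints
\[
g_H(j)=1\qquad\text{and}\qquad g_B(j)\le x_B\qquad\text{for all $j$ and $B$}.
\]
The path above satisfies them, so the linear program of Claim~\ref{cl:solve} still has value at most $\opt^p$. Solve it, and output the concatenation of $T=\lceil(d+1)\ln(4k)\rceil$ independent samples of $\Round(H)$. Each sample is a closed walk through $s$.

\medskip\noindent\textbf{Covering the groups.}
Let $\xi$ be the number of edges marked $j$ in one sample. Then $\E[\xi]=g_H(j)=1$. Regard the indicator of mark $j$ as a scalar edge cost, so that $w_B=g_B(j)$. As $g_B(j)\le x_B$, the values $y_B=g_B(j)$ satisfy~\eqref{eq:mean} and~\eqref{eq:super} with exponent $2$. Lemma~\ref{lem:main} gives $\E[\xi^2]\le\bell_d(2)=d+1$. By Cauchy--Schwarz, $\Pr(\xi>0)\ge\E[\xi]^2/\E[\xi^2]\ge1/(d+1)$. Hence the output misses some group with probability at most $ke^{-T/(d+1)}\le1/4$.

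\medskip\noindent\textbf{Bounding the cost.}
Fix a coordinate with $w_H>0$. The cost $Y$ of the output in this coordinate is a sum of $T$ independent copies of $X_H$. For $p\ge2$, Claim~\ref{cl:expand}, Lemma~\ref{lem:main}, and~\eqref{eq:murho} give
\[
\E[Y^p]\le\sum_{\pi\in\Pi_p}\prod_{S\in\pi}T\,\bell_d(|S|)\,\mu_H\rho_H^{|S|-1}
\le y_H\sum_{\pi\in\Pi_p}T^{|\pi|}\prod_{S\in\pi}\bell_d(|S|).
\]
The last sum counts the $(d+1)$-chains on $[p]$ in which each part of $\pi_1$ has one of $T$ colors. Build such a chain as in Claim~\ref{cl:bell}. A new singleton now comes in $T$ colors, so element $j+1$ can be inserted in at most $T+j(d+1)$ ways. Therefore $\E[Y^p]\le(T+p(d+1))^p\,y_H$. This also holds for $p=1$, where $\E[Y]=Tw_H\le Ty_H$.

Sum over the coordinates and apply Markov's inequality. With probability at least $3/4$, the cost is at most $4(T+p(d+1))\opt=O((p+\log k)\log_an)\opt$. So with probability at least $1/2$, the output is feasible and has the required cost.

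\medskip\noindent\textbf{Group Steiner Tree.}
As in~\cite{MOT}, replace each undirected edge with two opposite directed edges of the same cost. Walking around an optimal tree gives a tour of cost $2\,\opt$. Conversely, the edges of any tour contain a tree on the same vertices, which costs no more in any coordinate. Thus we lose only a factor of $2$.
\end{proof}

\end{document}
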